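\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\len}{\operatorname{length}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Flat bundles and degenerations of rational surfaces]
{Flat bundles over $S^3/\Gamma$ and degenerations of rational surfaces:
a McKay correspondence for $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

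\begin{abstract}
Let $Z$ be an elliptic surface over a formal disc with a rational double point $\bbC^2/\Gamma$, and let $G$ be a simply laced Lie group. A general $G$-bundle on the smooth part of $Z$ gives a flat bundle over $S^3/\Gamma$. It also gives a family of rational surfaces containing the fibres of $Z$ as anti-canonical curves. We prove that the family of surfaces determines the flat bundle. For $G=E_8$ this attaches pairwise distinct families of del Pezzo fibrations to the conjugacy classes of homomorphisms $\Gamma\to E_8$, as string duality predicts. The only cases left open are $G=E_7,E_8$ at a point $D_n$ with $n\ge 20$, a singularity that does not occur on K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\calM^G_\Sigma$ of flat $G$-bundles over an elliptic curve $\Sigma$ is also a moduli space of rational surfaces with anti-canonical curve $\Sigma$. For $G=E_n$ these are del Pezzo surfaces \cite{Do,FMW}. Leung and Zhang \cite{LZ1,LZ2} introduced $G$-surfaces for the other groups. In this paper we let $\Sigma$ degenerate. A discrete invariant then appears on the side of the bundles, and we show that the surfaces detect it.

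Put $\calO=\bbC[[t]]$ and $K=\bbC((t))$. Let $\Sigma$ be an elliptic curve over $K$ whose minimal Weierstrass model $Z$ has a singular point $o$, of the form $\bbC^2/\Gamma$. Every nontrivial finite subgroup $\Gamma\subset SL_2$ occurs. Let $\calZ$ be the regular orbifold with coarse space $Z$ and stabilizer $\Gamma$ at $o$. A $G$-bundle $P$ on $Z\setminus\{o\}$ extends uniquely to $\calZ$. Its fibre at $o$ is a homomorphism $\rho:\Gamma\to G$ up to conjugacy, that is, a flat bundle over $S^3/\Gamma$. We call $\rho$ the {\it holonomy} of $P$.

The generic fibre $P_K$, when semistable, defines a $K$-point of $\calM^G_\Sigma$. This point represents a family of $G$-surfaces over the punctured disc. It does not change when $P$ is modified along the closed fibre, whereas the holonomy and the instanton number $k(P)$ do. So it cannot determine the holonomy of every bundle. Our main result is that it does so for general bundles.

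\begin{theorem}\label{main}
Let $G$ be a simple, simply connected and simply laced complex Lie group. If $G$ is $E_7$ or $E_8$, assume that $o$ is not of type $D_n$ with $n\geq 20$. Let $\rho:\Gamma\to G$ be a homomorphism.\par
(i) The $G$-bundles with holonomy $\rho$ on the closed fibre of $\calZ$ form a nonempty irreducible stack. This stack defines a divisorial valuation $v_\rho$ of the function field of $\calM^G_\Sigma$, with $v_\rho(t)=1$.\par
(ii) Let $P$ be a general $G$-bundle on $\calZ$ with holonomy $\rho$. Every $G$-bundle $P'$ with $P'_K\cong P_K$ satisfies $k(P')\ge k(P)$. If equality holds, then $P'$ has holonomy $\rho$.\par
(iii) General bundles with non-conjugate holonomies define different points of $\calM^G_\Sigma(K)$. The map $\rho\mapsto v_\rho$ is injective on $\Hom(\Gamma,G)/G$.
\end{theorem}

The question comes from the duality between the heterotic string and $F$-theory. Aspinwall and Morrison \cite{AM} described the threefolds dual to $E_8$ instantons with trivial holonomy at an $ADE$ point. Del Zotto, Heckman, Tomasiello and Vafa \cite{DHTV} and Heckman, Morrison, Rudelius and Vafa \cite{HMRV} predicted that the possible dual geometries correspond one-to-one to the classes of homomorphisms $\Gamma\to E_8$. For cyclic $\Gamma$ there is a combinatorial recipe \cite{MOTZ}. For the other groups the evidence is a comparison of two independently computed lists, carried furthest by Frey and Rudelius \cite{FR}. Theorem~\ref{main} constructs the map from homomorphisms to geometries and proves that it is injective. We do not identify its image with those lists; see Section~\ref{end}.

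There is a parallel problem in Lie theory. Kazhdan and Lusztig \cite{KL} lift a nilpotent element of $\mathfrak g$ to a general element of $\mathfrak g[[t]]$, and conjecture that the monodromy of its eigenvalues determines the nilpotent orbit. This was proved by Yun \cite{Yun}. Theorem~\ref{main} is an elliptic analogue, in which $\Hom(\Gamma,G)$ replaces $\Hom(SL_2,G)$ and the eigenvalues lie on $\Sigma$. Two of our steps adapt ideas from \cite{Yun}: the contraction to a Levi subgroup, and the use of torus-invariant lattices in type $D$. The role of cyclic $\Gamma$ in degenerations of $G$-bundles is studied by Balaji \cite{Ba}.

We illustrate the statement in two cases.

\subsection{The case $G=SL_n$}
The components $F_i$ of the closed fibre of the minimal resolution of $Z$ correspond to the irreducible representations $i$ of $\Gamma$. A point of $\calM^G_\Sigma(K)$ is a divisor of degree $n$ on $\Sigma$, along which one blows up to obtain the $G$-surface. For a general bundle with holonomy $\rho$, the closure of this divisor meets $F_i$ as many times as $i$ occurs in $\rho$. This is the McKay correspondence of \cite{GV}.

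For example, take $n=2$ and $Z:\ y^2=x^3+t^5$, so that $\Gamma$ is binary icosahedral. The divisor has an equation $x=a(t)$. The three homomorphisms $\Gamma\to SL_2$ correspond to $\operatorname{ord}a=0,1,2$.

\subsection{The case $G=E_8$}
Here the surface is a del Pezzo surface of degree one over $K$,
\begin{equation}\label{dP}
y^2=x^3+f_4(u,v;t)\,x+g_6(u,v;t),
\end{equation}
whose section $v=0$ is $\Sigma$. As an elliptic threefold, this is the Weierstrass model used in $F$-theory. Theorem~\ref{main} assigns to each $\rho:\Gamma\to E_8$ an irreducible family of such equations, whose general member determines $\rho$. One cannot reduce this to $SL_n$ by a representation of $G$, because the associated vector bundles are not general.

Section~\ref{reductions} reduces the theorem to homomorphisms with finite centralizer, and Section~\ref{cases} treats these type by type. We use the following notation.\par
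$\calF$: the closed fibre of $\calZ$, an integral curve with function field $\bbC(\calF)$;\par
$\sigma$: the zero section;\par
$\widetilde Z$: the minimal resolution of $Z$, with closed fibre $\sum d_iF_i$, where $d_i=\dim i$;\par
$1$: the trivial representation, so that $F_1$ meets $\sigma$;\par
$2T,2O,2I$: the binary tetrahedral, octahedral and icosahedral groups;\par
$M^{der},M^{sc}$: the derived group of a connected reductive group $M$, and its simply connected cover;\par
$\Gr_M$: the affine Grassmannian of $M$.\par
Lengths of sheaves supported at $o$ are measured on $\bbC^2$. We often use that $H^2(\Gamma,\bbC^*)=0$, and that $H^1(K,T)=0$ for every $K$-torus $T$.

\section{Reductions to homomorphisms with finite centralizer}\label{reductions}

\subsection{General bundles}\label{general}
The stack $\mathfrak B$ of $G$-bundles on the fibres of $\calZ$ is algebraic. It is smooth over $\calO$, since the fibres are curves. The holonomy is locally constant on its closed fibre.

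\begin{lemma}\label{irreducible}
The closed fibre of $\mathfrak B$ has exactly one irreducible component for each class in $\Hom(\Gamma,G)/G$.
\end{lemma}

\begin{proof}
A bundle on $\calF$ is generically trivial, and its completion at $o$ is determined by the holonomy. Gluing these two pieces gives existence.

Near $o$ the gluing is an element of $G$ over a product of Laurent series fields. In this group $G(\bbC(\calF))$ is dense, and the automorphisms of the completed bundle form an open subgroup. So two bundles with the same holonomy are isomorphic on a Zariski neighbourhood of $o$. They then differ by points of $\Gr_G$ at finitely many smooth points, and $\Gr_G$ is connected. A smooth connected stack is irreducible.
\end{proof}

Fix a countable algebraically closed field $\bbC_0\subset\bbC$ such that $Z$ is defined over $\bbC_0[[t]]$.

\begin{definition}{\rm A bundle $P$ on $\calZ$ is {\it general} if $P|_\calF$ is a generic point, over $\bbC_0$, of its component.}
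\end{definition}

Choose a smooth chart $U\to\mathfrak B$ over $\bbC_0[[t]]$, with irreducible closed fibre $U_0$ of holonomy $\rho$ and with \'etale coordinates $x_1,\dots,x_N$. The general bundles with holonomy $\rho$ come from the $\calO$-points of $U$ at which the constant terms of the $x_j$ are algebraically independent over $\bbC_0$. At such a point the $x_j$ lie in a coefficient field of $\calO$. Hence any two of these bundles are conjugate under an automorphism of $\calO$ over $\bbC_0[[t]]$, and it suffices to prove Theorem~\ref{main}(ii) for one of them. We may also replace $\bbC$ by an algebraically closed extension of the same cardinality.

The generic fibre of $\mathfrak B$ is irreducible. So for general $P$ the bundle $P_K$ is geometrically induced from a general degree zero bundle under a maximal torus \cite{FMW}. Its automorphism group is a torus of rank $r=\operatorname{rank}G$. Therefore $P_K$ is determined by its point of $\calM^G_\Sigma(K)$.

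Let $v_\rho$ be the restriction of the valuation $\operatorname{ord}_{U_0}$ to the function field of $\calM^G_\Sigma$. It is divisorial by Abhyankar's inequality. After shrinking $U$ we can therefore take $x_1,\dots,x_r$ to be functions on $\calM^G_\Sigma$.

\begin{lemma}\label{valuations}
If $v_\rho=v_{\rho'}$, there are general bundles with holonomies $\rho$ and $\rho'$ whose generic fibres are isomorphic.
\end{lemma}

\begin{proof}
Use the same $x_1,\dots,x_r$ in both charts. Embed $\bbC_0(U_0)$ and $\bbC_0(U_0')$ in $\bbC$ so that the embeddings agree on the residue field of the valuation. Lift them to $\calO$-points with constant coordinates. By Hensel's lemma the two maps from the valuation ring to $\calO$ agree, so the two bundles have the same point in $\calM^G_\Sigma(K)$.
\end{proof}

From now on every bundle is assumed to have a semistable and topologically trivial generic fibre.

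\subsection{Spectral divisors}
A point $p\in\widetilde Z$ is a closed substack of a fibre of $\calZ$: either an ordinary point or a $\Gamma$-cluster at $o$. Let $I_p$ be its ideal in that fibre, and put $Q_p=I_p(\sigma)$. The integral functor
$$\Psi:D^b(\widetilde Z)\longrightarrow D^b(\calZ),\qquad \Psi(\calO_p)=Q_p,$$
is an equivalence. Indeed, up to a shift and the twist by $\sigma$, it is the McKay equivalence \cite{KV,BKR} followed by the spherical twist in $\calO_\calZ$ relative to $\calO$ \cite{ST,AL}. We also recall from \cite{GV} that the multiplicity spaces of $j$ in the clusters form a globally generated vector bundle, of degree $\delta_{ij}$ on $F_i$ for $i\neq1$.

\begin{lemma}\label{spectral}
Let $\calE$ be a vector bundle on $\calZ$.\par
(i) $\Psi^{-1}\calE$ is a sheaf whose support is an effective divisor
$$D(\calE)=C+\sum m_i(\calE)F_i.$$
The horizontal part $C$ depends only on $\calE_K$, and $D(\calE)\cdot F_i$ is the multiplicity of $i$ in the holonomy of $\calE$.\par
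(ii) Let $C$ be a horizontal curve meeting the reduced closed fibre once, transversally, on $F_i$. Then $W=\Psi(\calO_C)$ is a vector bundle with holonomy $i$ and $D(W)=C$.\par
(iii) Choose such a bundle $W_i$ for each $i$. If $\calE'\subset\calE$ are vector bundles with the same generic fibre, then $m_i(\calE')-m_i(\calE)=\chi(W_i,\calE/\calE')$.
\end{lemma}

\begin{proof}
(i) The complex $R\Hom(\calE,Q_p)$ lies in degrees $0$ and $1$, and it vanishes for general $p\in\Sigma$. So $\Psi^{-1}\calE$ is the cokernel of an injective map between vector bundles of equal rank. Let $D(\calE)$ be the divisor of its determinant.

The sequence defining $I_p$ identifies $\calO(D(\calE))$ with the determinant of the bundle whose fibre at $p$ is $\Hom(\calE(-\sigma),\calO/I_p)$. This gives the intersection numbers for $i\ne1$. The remaining one follows because $D(\calE)$ has degree $\operatorname{rank}\calE$ on a fibre.

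(ii) The sheaf $W$ is flat over $\calO$, and $W/tW$ is an iterated extension of copies of the pure sheaf $Q_p$. Hence $W$ is locally free. Now apply (i).

(iii) Both sides equal $C_i\cdot(D(\calE')-D(\calE))$, where $W_i=\Psi(\calO_{C_i})$.
\end{proof}

\subsection{Modifications and instanton numbers}
For a vector bundle we put
$$k(\calE)=\frac1{|\Gamma|}\sum d_i\,m_i(\calE).$$
For $\calE'\subset\calE$ as above, Lemma~\ref{spectral} gives
\begin{equation}\label{kappa}
k(\calE')-k(\calE)=\kappa(\calE/\calE'),\qquad \kappa(Q):=\frac1{|\Gamma|}\sum d_i\,\chi(W_i,Q).
\end{equation}
The function $\kappa$ is additive and constant in flat families. It is $0$ on $\calO_\calF$, it is $1$ on an ordinary point, and it is $\len/|\Gamma|$ on sheaves supported at $o$. These sheaves generate the Grothendieck group of $\calF$, so $\kappa=\int ch_2$. Thus differences of $k$ are differences of orbifold instanton numbers.

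The kernel of the intersection form on the $F_i$ is spanned by $\sum d_iF_i$. We conclude:
\begin{equation}\label{determined}
\text{$D(\calE')-D(\calE)$ is determined by the two holonomies and by $k(\calE')-k(\calE)$.}
\end{equation}

Let $P$ be a bundle under a connected reductive group $M$. Put $k(P)=\sum_L k(\ad_LP)/2h_L$, where $L$ runs over the simple factors of the adjoint group and $h_L$ is the Coxeter number.

Trivialize $P$ over $\bbC(\calF)[[t]]$. Bundles $P'$ with an isomorphism $P'_K\cong P_K$ then correspond to points of $\Gr_M(\bbC(\calF))$, because bundles extend uniquely across closed points of $\calZ$. We call $P'$ a {\it modification} of $P$ if its point comes from $\Gr_{M^{sc}}$.

For a modification, the differences of characteristic classes are supported on $\calF$ and depend only on a finite order neighbourhood of $\calF$. They can therefore be computed topologically on an algebraic model. This gives two standard rules.\par
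(a) For a representation $R$ of $M$, the difference $k(R(P'))-k(R(P))$ is the sum of the contributions of the simple factors to $k(P')-k(P)$, each multiplied by the Dynkin index of $R$ on that factor.\par
(b) Let $M$ be simple and simply connected. Let $c(\rho)\in H^4(\Gamma,\bbZ)=\bbZ/|\Gamma|$ be the second Chern class of $\rho$, normalized so that $c(\Gamma\subset SL_2)=1$. Then
\begin{equation}\label{CS}
|\Gamma|\,\bigl(k(P')-k(P)\bigr)\equiv c(\rho')-c(\rho)\pmod{|\Gamma|}.
\end{equation}

A modification is the twist of $P$ by a torsor under $P\times^MM^{sc}$. This torsor has a class in $H^1(\Gamma,M^{sc})$ at $o$, and we call the modification {\it neutral} if the class is trivial. When $M^{der}$ is simply connected, this says exactly that $P$ and $P'$ have the same holonomy.

\begin{definition}{\rm The bundle $P$ is {\it minimal} if every modification $P'$ satisfies $k(P')\geq k(P)$, and is neutral when equality holds. It is {\it toral} if $\operatorname{Aut}(P_K)$ has the same rank as $M$.}
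\end{definition}

Both properties depend only on the adjoint bundle, and can be tested on each simple factor. Theorem~\ref{main}(ii) says that general bundles are minimal.

\begin{lemma}\label{limit}
Assume that $M^{der}$ is simply connected. Consider a family of $M$-bundles on $\calZ$ over $\bbC[[s]]$, with special member $P_0$ and geometric generic member $P_s$. Every modification $P'_s$ of $P_s$ has a limit $P_0'$, which is a modification of $P_0$, and
$$k(P_0')-k(P_0)\leq k(P_s')-k(P_s).$$
If equality holds, then $P_0'$ and $P_s'$ have the same holonomy.
\end{lemma}

\begin{proof}
After adjoining a root of $s$, the modification is defined over $\bbC((s))$. Since $\Gr_{M^{sc}}$ is a union of projective varieties, it has a limit at the generic point of $\calF$. This defines $P_0'$.

Choose a faithful representation $R$ with the same Dynkin index on all simple factors. For large $N$ the sheaf $R(P_s')$ lies between $t^NR(P_s)$ and $t^{-N}R(P_s)$. Let $\calE$ be its flat closure, taken in the Quot scheme. The special member $\calE_0$ is torsion free, with double dual $R(P_0')$. By \eqref{kappa} and rule (a), the two sides of the inequality differ by a positive multiple of $\kappa(R(P_0')/\calE_0)\geq0$.

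If this number is zero, then $\calE$ is locally free. Its reduction to $M$ is defined in codimension one, and so everywhere, since $GL(R)/M$ is affine. Then $P_0'$ and $P_s'$ belong to one family of $M$-bundles.
\end{proof}

\begin{corollary}\label{open}
(i) If $P_0$ is minimal, then so is $P_s$.\par
(ii) Every $G$-bundle is the special member of a family whose generic member is general. In particular, if one bundle with holonomy $\rho$ is minimal, then the general one is.
\end{corollary}

\begin{proof}
Part (i) is immediate. For (ii), replace the coordinates $x_j$ of the bundle in a chart by $x_j+sc_j$, with generic constants $c_j$.
\end{proof}

\subsection{Levi subgroups}

\begin{lemma}\label{lift}
Let $M\to M'$ be a central isogeny. If the holonomy of an $M'$-bundle lifts to $\rho:\Gamma\to M$, then the bundle lifts to an $M$-bundle with holonomy $\rho$.
\end{lemma}

\begin{proof}
Let $A$ be the kernel. The Leray sequence of $\calZ\to Z$ gives an exact sequence
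$$H^1(\calZ,A)\to\Hom(\Gamma,A)\to H^2(Z,A)\to H^2(\calZ,A)\to H^2(\Gamma,A).$$
Since the closed fibre of $Z$ is integral, $H^2(Z,A)\cong H^2(\Sigma_{\bar K},A)$. The obstruction to lifting vanishes on $\Gamma$ and on $\Sigma_{\bar K}$, so it vanishes. The third map is injective, so the first is surjective. This allows us to correct the holonomy.
\end{proof}

\begin{proposition}\label{Levi}
Let $M\subset G$ be a Levi subgroup, and let $P$ be a toral minimal $M$-bundle. Then the induced $G$-bundle is minimal.
\end{proposition}

\begin{proof}
Let $P'$ be a modification of the induced bundle with $k(P')\le k(P)$. A generic central cocharacter $\lambda$ of $M$ acts on $P$. Apply Lemma~\ref{limit} to the constant family and the modification $\lambda(s)P'$. The limit $P_0'$ is fixed by $\lambda$, so it comes from $\Gr_M$. It satisfies $k(P_0')\leq k(P')$.

Let $T$ be a maximal torus of $\operatorname{Aut}(P_K)$. The map $T(K)\to(M/M^{der})(K)$ is onto, because the kernel of $T\to M/M^{der}$ is a torus. Hence some translate of $P'_0$ by $T(K)$ is a modification of the $M$-bundle $P$. The simple factors of $M$ have Dynkin index one in $G$. So the minimality of $P$ forces $k(P_0')=k(P')=k(P)$, and the three holonomies agree.
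\end{proof}

The next proposition is proved in Section~\ref{cases}.

\begin{proposition}\label{distinguished}
Let $L$ be an adjoint, simple and simply laced group, with the same exception as in Theorem~\ref{main}. Every $\rho:\Gamma\to L$ with finite centralizer is the holonomy of a toral minimal $L$-bundle.
\end{proposition}

\subsection{The adjoint bundle of a general bundle}
The exceptional groups need one more inequality. It holds for all $G$ and $\Gamma$.

\begin{proposition}\label{adjoint}
If $P$ is general, then $m_1(\ad P')\geq m_1(\ad P)$ for every modification $P'$.
\end{proposition}

\begin{proof}
Put $\mathfrak t=H^0(\ad P_K)$ and $\mathfrak j=H^0(\ad P)$, and let $\tau$ be the torsion submodule of $H^1(\ad P)$. Define $\mathfrak j'$ and $\tau'$ likewise. Serre duality gives $H^1(\ad P)/\tau\cong\mathfrak j^\vee$.

Let $\mathfrak t_0\subset\mathfrak t$ be the lattice on which all roots take integral values. It contains $\mathfrak j$ and $\mathfrak j'$. We show that $\mathfrak j=\mathfrak t_0$ and $\tau=0$. Then Lemma~\ref{spectral}(iii), with $W_1=\calO_\calZ$, gives
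$$m_1(\ad P')-m_1(\ad P)=2\len(\mathfrak j/\mathfrak j')+\len\tau'\geq0.$$

Use the coordinates of Section~\ref{general}. There are derivations $\partial_j$ of $\calO$ over $\bbC_0[[t]]$ with $\partial_jx_i=\delta_{ij}$. Their Kodaira--Spencer classes generate $H^1(\ad P)$, since the chart is smooth.

{\it Step 1: $\mathfrak j=\mathfrak t_0$.} After adjoining a root of $t$, the curve $\Sigma$ has semistable reduction, and $P_K$ is given by a point $\xi$ of $\Lambda\otimes\Sigma$, where $\Lambda$ is the coroot lattice. The class of $\partial_j$ on the generic fibre is $\partial_j\xi\in\mathfrak t\otimes\operatorname{Lie}\Sigma$. The point $\xi$ extends to the N\'eron model. So $\partial_j\xi$ is integral with respect to the N\'eron differential $\omega'$.

Let $\omega$ be the invariant differential of $Z$. By minimality of $Z$ we have $\omega'=t^e\omega$, up to a unit, with $0\le e<1$. So $\omega(\partial_j\xi)$ has valuation greater than $-1$. Its pairing with an element of $\mathfrak t_0$ lies in $K$, and therefore in $\calO$. By duality $\mathfrak t_0\subset\mathfrak j$.

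{\it Step 2: $\tau=0$.} The classes of $\partial_1,\dots,\partial_r$ form a basis of $H^1(\ad P_K)$, and the other classes vanish there. So the classes with $j>r$ generate $\tau$.

Replace $x_j$ by $x_j+b_j$ for $j>r$, with indeterminates $b_j$, and pass to an algebraically closed constant field. We obtain another general bundle $P_b$ with the same moduli point as $P$. It is therefore a modification of $P$, the generic member of a family of modifications parametrized by a variety $B$. The torsion of $H^1(\ad P_b)$ is generated by Kodaira--Spencer classes $\theta_j$ of this family. These come from classes with support in $\calF$.

Local duality pairs $H^1_\calF(\ad P_b)$ perfectly with $H^1(\ad P_b)$. The annihilator of the torsion is the kernel of $H^1_\calF\to H^1$. Hence it suffices to prove that
$$\int\operatorname{tr}(\theta_i\theta_j)\wedge f\,\omega\wedge dt=0\qquad\text{for all }f\in\calO.$$

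This integral depends only on the data modulo a large power of $t$. So we may suppose that $\ad P$ is a vector bundle on a projective elliptic orbifold, and that $f\omega\wedge dt$ is a global holomorphic form $\Omega$; for the latter, take a base curve of large genus. Pull everything back to a smooth projective surface $X$, generically finite over the orbifold. Extend the family to a sheaf on $\bar B\times X$, with $\bar B$ smooth and projective, which is constant off the preimage of $\calF$.

The integral is a value of Mukai's $2$-form on $B$. Up to a constant, this is the holomorphic form on $\bar B$ whose class is $\int_X ch_2\cup[\Omega]$; see \cite[Chapter 10]{HL}. The class $ch_2$ differs from that of the constant family by a class supported on $\bar B\times(\text{a curve})$. As in Mumford's argument on zero-cycles, $[\Omega]$ vanishes on any curve, so the form is zero.
\end{proof}

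\section{Minimal bundles for homomorphisms with finite centralizer}\label{cases}

In this section we prove Proposition~\ref{distinguished}. The group $\Gamma$ cannot be cyclic. So its McKay graph is a tree, and $\calF\setminus\{o\}\cong\mathbb A^1$. We name the representations of $2O$ and $2I$ by their dimensions:
$$
\begin{array}{c}1-2-3-4-3'-2'-1'\\ \text{with $2''$ joined to $4$,}\end{array}
\qquad\qquad
\begin{array}{c}1-2-3-4-5-6-4'-2'\\ \text{with $3'$ joined to $6$.}\end{array}
$$

\subsection{The $A_n$ bundles}\label{An}
A homomorphism to $PGL_{n+1}$ with finite centralizer lifts to an irreducible representation $i$. The bundle $W_i=\Psi(\calO_C)$ is toral, since the function field of $C$ acts on its generic fibre. It has $k(W_i)=0$. Any modification $\calE'$ has $k(\calE')\ge0$. Equality means $D(\calE')=C$, and then $\calE'$ has holonomy $i$. So $W_i$ is minimal.

\subsection{The $D_n$ bundles $(n\geq4)$}\label{Dn}
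Here $\rho$ lifts to a representation $V$ of dimension $2n$, with a symmetric form taking values in a character $\mu$, and with $\det V=\mu^n$. We may change $\mu$ by a square. The centralizer is finite exactly when $V$ is an orthogonal sum of distinct irreducible representations.

In each case below, the constituents of $V$ are the neighbours of a union of disjoint, non-adjacent paths in the McKay graph. We write $[a,b]$ for the path with ends $a,b$, and $[a]=[a,a]$.

\smallskip
{\it Binary dihedral groups of order $4m$.} Let $V_1,\dots,V_{m-1}$ be the two-dimensional vertices, in order. Let $V_0=1+\chi$ be the sum of the two characters at the first end, and $V_m$ the sum of the other two. Since $2n\geq8$, either $\mu=1$, or $m$ is even and $\mu=\chi$. The determinant condition gives
$$V=V_{j_1}+\dots+V_{j_{2q}},\qquad j_1<\dots<j_{2q}.$$
All indices are even if $\mu=1$, and all are odd if $\mu=\chi$. The paths are $[V_{j_1+1},V_{j_2-1}]$, $[V_{j_3+1},V_{j_4-1}]$, and so on.

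\smallskip
{\it The other groups.} Here $\mu=1$, and $2T$ does not occur. The possibilities are:
$$
\begin{array}{c|l|l||c|l|l}
\Gamma&V&\text{paths}&\Gamma&V&\text{paths}\\ \hline
2O&2''+3+3'&[4]&2I&1+4'+5&[2,4],[2']\\
2O&1+1'+3+3'&[2],[2']&2I&3+3'+4'&[4,6]\\
2I&3+5&[4]&2I&3+4'+5&[4],[2']\\
2I&3'+5&[6,2']&2I&3'+4'+5&[6]\\
2I&1+3+4'&[2],[2']&2I&1+3+3'+5&[2],[6,2']\\
2I&1+3'+4'&[2,6]&2I&1+3+3'+4'+5&[2],[6]
\end{array}
$$
Let $\Pi$ be the sum of the components $F_i$ lying on the paths.

\smallskip
{\it Construction of the bundle.} Let $e$ be a section through $F_\mu$, with $e=\sigma$ if $\mu=1$. The involution $\iota(x)=e-x$ of $\widetilde Z$ negates $\omega\wedge dt$. Hence, of two adjacent $\iota$-invariant components, exactly one is fixed pointwise. If $\mu=1$, then $\iota$ acts nontrivially on $F_1$. If $\mu=\chi$, it acts nontrivially on $F_{V_1}$. It follows that the end components of all our paths are fixed pointwise.

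For each path $[a,b]$, mark distinct general points $p\in F_a$ and $q\in F_b$. Through each marked point $p$ choose a transversal $\iota$-invariant curve $C_p$, with a uniformizer $\pi_p$ such that $\iota^*\pi_p=-\pi_p$. Put $W_p=\Psi(\calO_{C_p})$.

The generic fibre $U_p$ of $W_p$ is the direct image of $\calO(\sigma-x)$, where $x$ is the generic point of $C_p$. We have
$$\calO(\sigma-x)\otimes\calO(\sigma-\iota x)\cong\calO(\sigma-e).$$
By Hilbert's Theorem 90 this isomorphism can be chosen hermitian. Its trace is a symmetric form on $U_p$ with values in $\calO(\sigma-e)$, a line bundle with holonomy $\mu$. The operator $\pi_p$ is skew for this form.

The different of $C_p$ has odd valuation, and $\iota$-invariant functions have even valuation. So we can rescale the form to make the dual lattice $W_p^\vee$ equal to $\pi_p^{-1}W_p$. Then $W_p^\vee/W_p\cong Q_p$, and the discriminant of $U_p$ has odd valuation along $\calF$.

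On $\calF\setminus\{o\}$ we have $Q_p=Q_q=\calO(\sigma)$. The ratio of the two residual forms is a unit on $\mathbb A^1$, hence a constant, and we rescale it to $-1$. Let $\calE_{pq}\subset W_p^\vee\oplus W_q^\vee$ be the preimage of the diagonal $Q_p\cap Q_q$. This is a self-dual vector bundle. Let $\calE$ be the orthogonal sum of the $\calE_{pq}$ over all paths.

\begin{lemma}\label{paths}
Every self-dual vector bundle $\calE'$ extending $\calE_K$ satisfies $D(\calE')\geq\sum C_p+\Pi$. Equality holds for $\calE'=\calE$.
\end{lemma}

\begin{proof}
Through $\Psi$, the connected components of $D(\calE')$ decompose $\calE'$ into a direct sum. The generic fibre of each summand is a sum of some of the $U_p$, so each summand is self-dual. Comparing discriminants, we see that each connected component contains an even number of marked points.

Therefore every end of a path occurs in $D(\calE')$. Removing an edge of a path from the tree leaves an odd number of marked points on each side, so both vertices of that edge occur too. This proves the inequality.

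If $p',q'$ lie on one exceptional component $F_i$, then $\len I_{p'}/(I_{p'}\cap I_{q'})\le d_i$. Indeed, the bundle of multiplicity spaces of $j$ is trivial on $F_i$ for $j\neq i$, and is $\calO(1)\oplus\calO^{d_i-1}$ for $j=i$. Moving along a path through its nodes, we get
$$\len Q_p/(Q_p\cap Q_q)\leq\sum_{i\in[a,b]}d_i.$$
Since $\kappa(Q_p)=0$ and $k(W_p\oplus W_q)=0$, formula \eqref{kappa} shows that the left side is $|\Gamma|\,k(\calE_{pq})$. Together with the inequality, this gives equality for $\calE$.
\end{proof}

Intersecting $\sum C_p+\Pi$ with the $F_i$ shows that $\calE$ has holonomy $V$. The Galois group of $K$ acts on the weights of $\calE_K$ by an even number of negative cycles, so $\calE$ has connected structure group. With a suitable orientation its adjoint bundle $P$ has holonomy $\rho$. It is toral, because the function fields of the $C_p$ supply a maximal torus of automorphisms.

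\begin{lemma}
The bundle $P$ is minimal.
\end{lemma}

\begin{proof}
A modification $P'$ gives a self-dual extension $\calE'$, so $k(P')\geq k(P)$ by Lemma~\ref{paths}. Suppose that equality holds.

By Lemma~\ref{lift}, $P$ lifts to a group with connected centre and derived group $Spin_{2n}$. So Lemma~\ref{limit} applies. Apply it to $\exp(\pi_p/s)P'$ for each marked point $p$ in turn, where $\pi_p$ acts by zero on the other summands. The instanton number cannot drop, so the holonomy does not change. A limit of an orbit of the additive group is a fixed point, and the $\pi_p$ commute. Hence we may assume that $\calE'$ is stable under every $\pi_p$.

Since $D(\calE')=\sum C_p+\Pi$, the bundle $\calE'$ is an orthogonal sum of bundles $\calE'_{pq}$, one for each path. Put $A=\calE'\cap U_p$. Then $A=\pi_p^lW_p$ for some $l$, and the projection of $\calE'$ to $U_p$ is $A^\vee$. From $\pi_pA^\vee\subset A\subset A^\vee$ we get $l=0$.

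So $\calE'_{pq}$ comes from one of the two isotropic lines in $Q_p\oplus Q_q$. These are exchanged by $-1$ on $U_q$. Thus $\calE'=g\calE$, where $g$ acts by a sign on each $U_p$. As $P'$ comes from $\Gr_{Spin}$, the spinor norm of $g$ has even valuation, so it is a square in $K$. Hence $g$ lifts to the spin group, and $P'$ is neutral.
\end{proof}

\subsection{The $E_n$ bundles}

\subsubsection{The homomorphisms}
For $\Gamma=2I$, every homomorphism to an adjoint group lifts uniquely to the simply connected group. Consider the following five, where $c$ is taken modulo $120$.
\begin{equation}\label{five}
\begin{array}{c|l|l|r}
G&\text{subgroup}&\rho&c(\rho)\\ \hline
E_6&SL_6\times SL_2&(6;\ 2)&36\\
E_6&SL_3\times SL_3\times SL_3&(3,\,3';\ 3)&84\\
E_7&Spin_{12}\times SL_2&(3'+4'+5;\ 2)&39\\
E_7&Spin_{12}\times SL_2&(1+3+3'+5;\ 2)&111\\
E_8&E_7\times SL_2&(\text{third row};\ 2)&40
\end{array}
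\end{equation}

Their centralizers are finite. For the second row, note that $3\otimes3$ does not contain $3'$. For the other rows we must check that $2$ does not occur in $\wedge^36$, in the half-spin representations, or in the $56$-dimensional representation. These are
$$\wedge^36=4+4+6+6,\qquad (1+3'+4')\otimes4,\qquad(4'+4')\otimes4,$$
$$(3'+4'+5)\otimes2+(1+3'+4')\otimes4.$$
The claim follows from $2\otimes2=1+3$ and $2\otimes4=3+5$.

To compute $c$, note that $2'$ is obtained from $2$ by the Adams operation $\psi^7$, so $c(2')=49$. All other values follow from Dynkin indices, since $3'=\operatorname{Sym}^22'$ and $4'=2\otimes 2'$. In a spin group the summands $1,3,3',4',5$ contribute $0,2,98,50,10$. For the classical homomorphisms of $2I$ with finite centralizer and rank at most $7$, the values are:
\begin{equation}\label{values}
\begin{array}{c|c|c|c|c|c|c|c}
A_1&A_2&A_3&A_4&A_5&D_4&D_5&D_6\\ \hline
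1,49&4,76&10,100&20&35&12,28,52,108&30,60&38,62,110
\end{array}
\end{equation}

We use one result of Frey and Lusztig \cite[\S1.10]{Lu}. Up to conjugacy, the alternating group $\mathfrak A_5$ has exactly $2$, $2$ and $1$ homomorphisms with finite centralizer to the adjoint groups $E_6$, $E_7$ and $E_8$ respectively.

\begin{lemma}\label{list}
Let $L$ be adjoint of type $E_n$, and let $\rho:\Gamma\to L$ have finite centralizer. Then either $\Gamma=2I$ and $\rho$ is in \eqref{five}, or $n\ge7$ and $\Gamma$ is of type $D_{m+2}$ with $m\geq18$.
\end{lemma}

\begin{proof}
An involution of a Lie algebra without nonzero fixed vectors is $-1$, so the algebra is abelian. We use this remark twice.

Let $\Gamma=\langle a,b\rangle$ be binary dihedral, with $a^m=b^2$. By the remark, $\rho(a)$ is regular and $\rho(b)$ lifts the element $-1$ of the Weyl group. So $n\neq6$ and $\rho(a)^m=\rho(b)^2=1$. The order of a regular element is at least the Coxeter number, whence $m\geq18$.

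Now let $\Gamma$ be $2T$, $2O$ or $2I$, and suppose that $z=\rho(-1)\neq1$. The centralizer $H$ of $z$ contains $\rho(\Gamma)$. Either $H$ is connected of type $A_5A_1$, $D_5T_1$, $D_6A_1$, $D_8$ or $E_7A_1$, or it has two components and type $E_6T_1$ or $A_7$. If $\rho(\Gamma)\not\subset H^0$, then $\Gamma=2O$, and the centralizer of $\rho(2T)$ has abelian Lie algebra.

Type $D_5T_1$ is excluded by its centre. In type $E_6T_1$ we must have $\Gamma=2O$. As $-1$ is a commutator in $2T$, the element $z$ would be a central involution of $E_6$, and there is none. Type $A_7$ needs either an irreducible representation of dimension $8$, or a multiplicity free representation of $2T$ of dimension $8$ on which $-1$ is scalar. Neither exists.

In the remaining types, $\rho$ has finite centralizer in each factor of $H$. Sections~\ref{An} and~\ref{Dn}, and induction on $n$, force $\Gamma=2I$ and list the possibilities. In each of them $-1$ acts trivially on $\mathfrak l/\mathfrak h$, which is $\wedge^36\otimes2$, $32\otimes2$, $128$ or $56\otimes2$. For the spin representations this holds because each nontrivial summand of $V$ contributes a sign; there are three such summands in $D_6$ and four in $D_8$. This contradicts $z\neq1$.

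So $\rho$ factors through $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$. The three standard generators have centralizers whose dimensions add up to $\dim L$, as one checks on irreducible representations (compare \cite[Lemma 1.3]{Lu}). The least dimensions of centralizers of elements of orders dividing $2,3,4$ are
$$38,24,20\ \text{ in }E_6,\qquad 63,43,33\ \text{ in }E_7,\qquad 120,80,60\ \text{ in }E_8.$$
This excludes $\mathfrak A_4$ and $\mathfrak S_4$. The entries of \eqref{five} are distinguished by $c$, so by the result quoted above they exhaust the list.
\end{proof}

In each row of \eqref{five} write $\rho=(\rho_1;\,d)$, where $d=2$ or $3$. Put $\ell=1$ if $d=2$, and $\ell=3$ if $d=3$.

\begin{lemma}\label{window}
If $\rho':2I\to G$ satisfies $c(\rho')=c(\rho)-j$ with $0\leq j<\ell$, then $\rho'$ is conjugate to $\rho$ and $j=0$.
\end{lemma}

\begin{proof}
If $\rho'$ has finite centralizer, this is clear from \eqref{five}. Otherwise $\rho'$ has finite centralizer in the derived group of a proper Levi subgroup. Then $c(\rho')$ is a sum of entries of \eqref{five} and \eqref{values}, one for each component of a proper subdiagram. We first reduce modulo $24$.

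In $E_6$ we must avoid $36,82,83,84$, whose residues are $10,11,12$. These residues arise only from $A_3$, $A_3A_1$, $A_5$, $D_4$ and $D_5$, with values $10,11,59,35,12,108,60$.

In $E_7$ we must avoid $39$ and $111$, with residue $15$. It arises only from $A_3A_2A_1$, with values $15,63,87$.

In $E_8$ we must avoid $40$, with residue $16$. It arises only from $D_4A_2$ and $D_5A_2$, with values $16,64,88,112$.
\end{proof}

\subsubsection{The bundles}
Let $\rho^-=(\rho_1;\,1+1)$ if $d=2$, and $\rho^-=(\rho_1;\,1+2)$ if $d=3$. In the five rows, $\rho^-$ has finite centralizer in the derived group of a Levi subgroup of type $A_5$, $A_2A_2A_1$, $D_6$, $D_6$, $E_7$ respectively. By induction on the rank we may assume Proposition~\ref{distinguished} for the factors of this subgroup.

\begin{lemma}\label{step}
There is a minimal $G$-bundle $P^-$ with holonomy $\rho^-$, and a modification $P^+$ of it with holonomy $\rho$, such that
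$$k(P^+)=k(P^-)+\ell/120,\qquad m_1(\ad P^+)>m_1(\ad P^-).$$
\end{lemma}

\begin{proof}
Let $P_1$ be a toral minimal bundle with holonomy $\rho_1$. Let $W=\calO_\calZ$ if $d=2$. If $d=3$, let $W$ be a twist of $W_2$ with trivial determinant. By Proposition~\ref{Levi}, the $G$-bundle induced from $(P_1;\,\calO_\calZ\oplus W)$ is minimal.

Let $\mathfrak m$ be the maximal ideal at $o$, and let $N$ be the linear dual of $\calO_\calZ/\mathfrak m^{d-1}$. It has length $\ell$ and is a quotient of $W$. Let $I$ be the kernel of $W\to N$. Since $\Ext^2(W,\calO_\calZ)=0$, the map
$$\Ext^1(I,\calO_\calZ)\longrightarrow\Ext^2(N,\calO_\calZ)=\bbC$$
is onto. Choose a class $\epsilon$ with nonzero image. It generates the sheaf $\mathcal Ext^2(N,\calO_\calZ)=\calO_\calZ/\mathfrak m^{d-1}$. So, as in Serre's construction, it defines an $SL_d$-bundle $\calE^+$. The Koszul complex gives the holonomy of $\calE^+$ as
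$$[\calO_\calZ\oplus W]_o-[N]-[N]+[2\otimes N],$$
which is the irreducible representation $d$.

The class $t^d\epsilon$ comes from some $\epsilon^-\in\Ext^1(W,\calO_\calZ)$. This defines an $SL_d$-bundle $\calE^-$ with the same generic fibre as $\calE^+$. Let $P^\pm$ be induced from $(P_1;\,\calE^\pm)$. Scaling $\epsilon^-$ degenerates $\calE^-$ to $\calO_\calZ\oplus W$, so $P^-$ is minimal by Corollary~\ref{open}. By \eqref{kappa}, $k(P^+)-k(P^-)=\kappa(N)=\ell/120$.

The adjoint bundle of $P^\pm$ is the sum of $\ad P_1$, of $\operatorname{End}_0\calE^\pm$, and of products of fixed vector bundles with $\calE^\pm$ or its dual. By \eqref{determined}, passing from $\calE^-$ to $\calE^+$ changes the spectral divisors as follows:
$$\begin{array}{c|c|c}
&\calE\text{ and }\calE^\vee&\operatorname{End}_0\calE\\ \hline
d=2&F_1&2F_1+F_2\\
d=3&F_1+F_2&2F_1+3F_2+2F_3+F_4
\end{array}$$
For a fixed bundle $A$, Lemma~\ref{spectral}(iii) shows that the change of $m_1(A\otimes\calE)$ is the sum of the changes of $m_i(\calE)$, over the constituents $i$ of the holonomy of $A^\vee$. It is nonnegative, and the same holds for $\calE^\vee$. So $m_1(\ad P^+)\geq m_1(\ad P^-)+2$.
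\end{proof}

\begin{proposition}
For each $\rho$ in \eqref{five}, the general bundle $P$ with holonomy $\rho$ is minimal.
\end{proposition}

\begin{proof}
Let $P'$ be a modification of $P$ with holonomy $\rho'$ and $k(P')\le k(P)$. By Corollary~\ref{open} we may take $P$ to be the generic member of a family with special member $P^+$. The limit $P_0'$ of $P'$ is a modification of the minimal bundle $P^-$. Hence
$$-\ell/120\ \leq\ k(P_0')-k(P^+)\ \leq\ k(P')-k(P)\ \leq\ 0.$$
By \eqref{CS}, $k(P')-k(P)=-j/120$ for an integer $0\le j\leq\ell$, and $c(\rho')=c(\rho)-j$.

Suppose that $j=\ell$. Then the first two inequalities are equalities, so $\rho'=\rho^-$. Now \eqref{determined} gives
$$m_1(\ad P')-m_1(\ad P)=m_1(\ad P^-)-m_1(\ad P^+)<0,$$
contrary to Proposition~\ref{adjoint}. So $j<\ell$, and Lemma~\ref{window} gives $j=0$ and $\rho'=\rho$.
\end{proof}

General bundles are toral. With Lemma~\ref{list}, this completes the proof of Proposition~\ref{distinguished}.

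\section{Conclusion}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) was proved in Section~\ref{general}.

For (ii), let $M$ be the centralizer of a maximal torus of the centralizer of $\rho$. It is a Levi subgroup containing $\rho(\Gamma)$, and $\rho$ has finite centralizer in each simple factor $L$ of its adjoint group. Proposition~\ref{distinguished} gives a toral minimal bundle for each $L$. The line bundles $W_i$ give an $M/M^{der}$-bundle with the required holonomy. By Lemma~\ref{lift}, these lift to a toral minimal $M$-bundle with holonomy $\rho$. Proposition~\ref{Levi} and Corollary~\ref{open} now give (ii).

If two general bundles have isomorphic generic fibres, then (ii), applied to each, shows that they have the same instanton number and the same holonomy. With Lemma~\ref{valuations} this proves (iii).
\end{proof}

The finitely many valuations $v_\rho$ can be realized as divisors on one normal model of $\calM^G_\Sigma$ over $\calO$. Each has multiplicity one in the closed fibre. Removing the other components and the non-smooth locus, we obtain a geometric form of the result.

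\begin{theorem}
Under the hypotheses of Theorem~\ref{main}, a dense open subset of $\calM^G_\Sigma$ has a smooth separated model $\mathcal N$ over $\calO$ with the following properties.\par
(i) The components of the closed fibre of $\mathcal N$ are in bijection with the isomorphism classes of flat $G$-bundles over $S^3/\Gamma$.\par
(ii) The family of $G$-surfaces of a general bundle with holonomy $\rho$ specializes to a general point of the component labelled by $\rho$.
\end{theorem}

{\bf Remark} (i) For $G=\bbC^*$ the analogous statement is that the component group of the N\'eron model of $\Sigma$ is $\Hom(\Gamma,\bbC^*)$.\par
(ii) A rational double point on a K3 surface has rank at most $19$. So the theorems cover every singular fibre of an elliptic K3 surface with a section. We expect the exception for $D_n$, $n\geq20$, to be unnecessary, but we have not removed it. In that case the proof still gives Theorem~\ref{main}(ii) for every $\rho$ whose image lies in a Levi subgroup with no factor $E_7$ or $E_8$.\par
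(iii) In \cite{HMRV,FR} a geometry is recorded by the configuration of curves and Kodaira fibres obtained by resolving a threefold \eqref{dP}. We have shown that different holonomies give different families of such threefolds. We have not shown that this coarser configuration already separates the families, nor matched them with the published lists.

\end{document}
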